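\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hn}{\mathbb H^n}
\newcommand{\Sp}{\mathbb S^{2n+1}}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}

\begin{document}

\title[A short proof of stability on the Heisenberg group]{A short proof of the asymptotically sharp stability of the Sobolev inequality on the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Lu, Tang and Wang proved that the deficit in the sharp Sobolev inequality on the Heisenberg group is at least $\beta_0/Q$ times the squared distance to the extremals, where $Q$ is the homogeneous dimension and $\beta_0>0$ is universal. We give a short proof of this theorem, with $\beta_0=10^{-13}$ in every dimension (Theorem \ref{thm:main}). Local stability follows from a single truncation and an inequality in one real variable (Lemma \ref{lem:point}). To pass to global stability, we multiply a centered maximizing sequence by $1\pm\varepsilon x_\alpha$, where $x_\alpha$ are the coordinates on the CR sphere. Neither step uses a flow, a rearrangement or concentration compactness, and both apply directly to functions that change sign.
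\end{abstract}

\maketitle

\section{Introduction and main results}

The subject of this note is the stability constant of the Sobolev inequality on the Heisenberg group and its dependence on the dimension. All functions in the inequalities below are real-valued.

On $\R^N$, Brezis and Lieb \cite{BL} asked whether the Sobolev deficit controls the distance to the set $\M_1$ of extremals. Bianchi and Egnell \cite{BE} showed that it does, and Chen, Frank and Weth \cite{CFW} treated all fractional orders. These proofs rest on compactness and give no value for the constant. Its correct order was found by Dolbeault, Esteban, Figalli, Frank and Loss.

\begin{theoremA}[\cite{DEFFL}]
Let $\mathcal S_N$ be the sharp Sobolev constant. With an explicit universal $\beta>0$, every $U\in\dot H^1(\R^N)$, $N\ge3$, satisfies
\[
\|\nabla U\|_2^2-\mathcal S_N\|U\|_{2N/(N-2)}^2\ge\frac\beta N\inf_{h\in\M_1}\|\nabla(U-h)\|_2^2 .
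\]
\end{theoremA}

Near $\M_1$, their proof cuts the perturbation into three ranges of height. Away from $\M_1$, it deforms the function by rearrangements until the local estimate applies. Chen, Lu and Tang \cite{CLT2,CLT3} extended Theorem A to arbitrary orders. The recent work of Li and Wei \cite{LW} on Caffarelli--Kohn--Nirenberg inequalities, and of Zhou and Zou \cite{ZZ} on the $p$-Sobolev inequality, also uses three ranges and a deformation.

Let $\Hn=\C^n\times\R$, $n\ge1$, with product $(z,t)(z',t')=(z+z',t+t'+2\operatorname{Im}z\cdot\overline{z'})$ and dilations $\delta_\lambda(z,t)=(\lambda z,\lambda^2t)$. Writing $z=x+iy$, put
\[
|\nabla_{\Hn}f|^2=\sum_{j=1}^n\big((\partial_{x_j}f+2y_j\partial_tf)^2+(\partial_{y_j}f-2x_j\partial_tf)^2\big),
\]
and let $S^1(\Hn)$ be the completion of $C_c^\infty(\Hn)$ for the norm $\|\nabla_{\Hn}f\|_2$. Throughout,
\[
Q=2n+2,\qquad q=\frac{2Q}{Q-2},\qquad \theta=q-2=\frac2n=\frac4{Q-2}\in(0,2].
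\]
The embedding $S^1(\Hn)\subset L^q$ is due to Folland and Stein \cite{FS}. Jerison and Lee found its sharp form, and Frank and Lieb \cite{FL} later gave a second proof.

\begin{theoremB}[\cite{JL2}]
Let $S_n=4\pi n^2(2^{2n}n!)^{-1/(n+1)}$ and $H(z,t)=((1+|z|^2)^2+t^2)^{-n/2}$. Then $\|\nabla_{\Hn}f\|_2^2\ge S_n\|f\|_q^2$ on $S^1(\Hn)$, with equality exactly on
\[
\M=\{cH(\delta_\lambda(a^{-1}\,\cdot\,)):\ c\in\R,\ \lambda>0,\ a\in\Hn\}.
\]
\end{theoremB}

We shall work on the CR sphere $\Sp\subset\C^{n+1}$. There $d\xi$ denotes the uniform \emph{probability} measure, and $x_1,\dots,x_Q$ denote the real and imaginary parts of $\xi_1,\dots,\xi_{n+1}$. With $T_j=\partial_{\xi_j}-\overline{\xi_j}\sum_k\xi_k\partial_{\xi_k}$, set
\[
\D[u]=\theta\int_{\Sp}\sum_{j=1}^{n+1}|T_ju|^2\,d\xi,\qquad \E[u]=\|u\|_2^2+\theta\,\D[u].
\]
Thus $\E$ is the quadratic form of the conformal sublaplacian, normalized by $\E[1]=1$. Its domain is the Hilbert space $S^1(\Sp)$, whose inner product we write as $\E(u,v)$. Let
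\[
g_\eta(\xi)=\frac{(1-|\eta|^2)^{n/2}}{|1-\overline\eta\cdot\xi|^{n}},\qquad
\M_*=\{cg_\eta:\ c\in\R,\ \eta\in\C^{n+1},\ |\eta|<1\},
\]
and let $\mathcal C(z,t)=(2z,\,1-|z|^2+it)/(1+|z|^2-it)$ be the Cayley transform. The map $u\mapsto f=H\cdot(u\circ\mathcal C)$ is a linear bijection of $S^1(\Sp)$ onto $S^1(\Hn)$. It carries $\M_*$ onto $\M$, and for one constant $c_n>0$,
\begin{equation}\label{eq:cayley}
\|\nabla_{\Hn}f\|_2^2=c_n\E[u],\qquad S_n\|f\|_q^2=c_n\|u\|_q^2;
\end{equation}
see \cite{JL1,FL}. The inequality of Theorem B therefore reads
\begin{equation}\label{eq:sob}
\|u\|_q^2\le\E[u].
\end{equation}

The form $\D$ is diagonalized by the bispherical harmonics, with eigenvalue $j+k+\theta jk$ in bidegree $(j,k)$; see \cite{Fo,FL}. Let $P$ be the orthogonal projection in $L^2$ onto the span of $1,x_1,\dots,x_Q$, that is, onto the harmonics with $j+k\le1$. Then
\begin{equation}\label{eq:gap}
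\D[u]\ge\Big\|u-\int u\,d\xi\Big\|_2^2,\qquad \D[u]\ge2\|u-Pu\|_2^2 .
\end{equation}

Stability in Theorem B, with an unspecified constant depending on $Q$, was proved by Loiudice \cite{Lo}, and for fractional orders by Liu and Zhang \cite{LZ}. The analogue of Theorem A is the main theorem of Chen, Lu, Tang and Wang \cite{CLTW}. Our purpose is to give a short proof of it, which also supplies a numerical constant.

\begin{theorem}\label{thm:main}
Let $\beta_0=10^{-13}$. For every $n\ge1$ and every $f\in S^1(\Hn)$,
\[
\|\nabla_{\Hn}f\|_2^2-S_n\|f\|_q^2\ge\frac{\beta_0}{Q}\inf_{h\in\M}\|\nabla_{\Hn}(f-h)\|_2^2 .
\]
\end{theorem}

\begin{remark}
The best constant is at most $4/(Q+6)$ by \cite{LZ}, so the order $1/Q$ cannot be improved. We have not tried to optimize $\beta_0$. A stability estimate for the dual Hardy--Littlewood--Sobolev inequality is deduced from this theorem in \cite[Section 4]{CLTW} by Carlen's duality method \cite{Ca}, and we do not repeat that deduction.
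\end{remark}

We now describe the proof and its sources. As in \cite{BE,DEFFL,CLTW}, there is a local step and a global step.

In \cite{CLTW}, the global step relies on the long-time existence and convergence of the CR Yamabe flow and on the classification of its limits. A further argument handles sign changes. Instead, we take a maximizing sequence for $\|u\|_q^2/\E[u]$ outside a neighborhood of $\M_*$. If the sequence stays away from the boundary of that neighborhood, we center it and test it against $(1\pm\varepsilon x_\alpha)u$. This forces it to be nearly constant, which is absurd. Centering and testing with $x_\alpha u$ is the device by which Frank and Lieb \cite{FL} identify the extremals; it goes back to Hersch \cite{He} and Chang and Yang \cite{CY}. Hang and Wang \cite{HW} used it on subcritical problems to avoid proving that extremals exist. What we add is that it works on a constrained maximizing sequence, and so replaces the flow.

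In the local step we keep the idea of \cite{DEFFL} of cutting by height, with the spectral gap controlling the low part and \eqref{eq:sob} the high part. However, we cut only once. The intermediate range, and the $L^4$ estimates for spherical harmonics used in \cite{DEFFL,CLTW}, are not needed.

Section \ref{sec:global} reduces Theorem \ref{thm:main} to a local estimate, and Section \ref{sec:local} proves that estimate.

\section{From local stability to global stability}\label{sec:global}

For $u\in S^1(\Sp)$ let $d(u)=\inf_{g\in\M_*}\E[u-g]^{1/2}$. This function is homogeneous of degree one and $1$-Lipschitz for the norm $\E^{1/2}$, and $d(u)^2\le\E[u]$. We fix
\[
\delta=4\cdot10^{-13},\qquad\text{so that}\qquad\frac{\theta\delta}{16}=\frac{\beta_0}{Q-2}.
\]
By \eqref{eq:cayley}, Theorem \ref{thm:main} is a consequence of the following statement.

\begin{theorem}\label{thm:sphere}
Every $u\in S^1(\Sp)$ satisfies $\E[u]-\|u\|_q^2\ge\frac{\theta\delta}{16}\,d(u)^2$.
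\end{theorem}

We derive it from a local estimate, whose proof is postponed to Section \ref{sec:local}.

\begin{lemma}\label{lem:local}
If $d(u)^2\le2\delta\,\E[u]$, then $\E[u]-\|u\|_q^2\ge\frac\theta{16}\,d(u)^2$.
\end{lemma}

\subsection{Conformal invariance and the center of mass}
For a CR automorphism $\tau$ of $\Sp$ with Jacobian $J_\tau$, put $u^\tau=|J_\tau|^{1/q}\,u\circ\tau$. We use two standard facts from \cite{JL1,FL}.

\begin{itemize}
\item[(i)] The maps $u\mapsto u^\tau$ form a group that preserves $\E$ and $\|\cdot\|_q$, and the orbit of the function $1$ is $\{g_\eta:|\eta|<1\}$. In particular they preserve $\M_*$ and $d$.
\item[(ii)] (Hersch's lemma, \cite[Appendix B]{FL}.) For every nonzero $u\in L^q(\Sp)$ there is a $\tau$ such that $\int x_\alpha|u^\tau|^q\,d\xi=0$ for $\alpha=1,\dots,Q$.
\end{itemize}

We also need the identity of Frank and Lieb
\begin{equation}\label{eq:FL}
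\sum_{\alpha=1}^Q\E[x_\alpha u]=\E[u]+\theta\|u\|_2^2 .
\end{equation}
To verify it, note that $\sum_\alpha x_\alpha^2=1$, hence $\sum_\alpha x_\alpha T_jx_\alpha=0$. Moreover
\[
\sum_{\alpha,j}|T_jx_\alpha|^2=\frac12\sum_{j,k}|\delta_{jk}-\overline{\xi_j}\xi_k|^2=\frac n2=\frac1\theta .
\]
The product rule now gives $\sum_\alpha\D[x_\alpha u]=\D[u]+\|u\|_2^2$, and \eqref{eq:FL} follows.

\subsection{Proof of Theorem \ref{thm:sphere}}
Let
\[
\Omega=\{u\neq0:\ d(u)^2\ge\delta\,\E[u]\},\qquad m=\sup_{u\in\Omega}\frac{\|u\|_q^2}{\E[u]} .
\]
It suffices to show that $m\le1-\theta\delta/16$. Indeed, the theorem then holds on $\Omega$ because $\E[u]\ge d(u)^2$, and outside $\Omega$ it follows from Lemma \ref{lem:local}.

Suppose that $m>1-\theta\delta/16$. Choose $u_k\in\Omega$ with
\[
\E[u_k]=1,\qquad 1-\frac{\theta\delta}{16}<\|u_k\|_q^2\longrightarrow m .
\]
By (i) and (ii), we may assume that $\int x_\alpha|u_k|^q\,d\xi=0$ for all $\alpha$ and $k$. Lemma \ref{lem:local} excludes $\delta\le d(u_k)^2\le2\delta$, so $d(u_k)^2>2\delta$. Constants belong to $\M_*$, so \eqref{eq:gap} gives
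\[
2\delta<\E\Big[u_k-\int u_k\,d\xi\Big]\le(1+\theta)\D[u_k]\le4\D[u_k].
\]
Therefore
\begin{equation}\label{eq:L2}
\|u_k\|_2^2=1-\theta\D[u_k]\le1-\frac{\theta\delta}2 .
\end{equation}

Fix $0<\varepsilon\le\sqrt\delta/10$ and consider the $2Q$ functions $v=(1\pm\varepsilon x_\alpha)u_k$. By \eqref{eq:FL} we have $\E[x_\alpha u_k]\le4$, whence
\[
d(v)\ge\sqrt{2\delta}-2\varepsilon\ge\sqrt\delta\,(1+2\varepsilon)\ge\sqrt\delta\,\E[v]^{1/2}.
\]
Thus each $v$ lies in $\Omega$, and
\begin{equation}\label{eq:compare}
\sum_v\|v\|_q^2\le m\sum_v\E[v].
\end{equation}
On the right, the terms linear in $\varepsilon$ cancel in pairs. By \eqref{eq:FL} and \eqref{eq:L2},
\[
\sum_v\E[v]=2Q+2\varepsilon^2\big(1+\theta\|u_k\|_2^2\big)\le2Q+2(1+\theta)\varepsilon^2-\theta^2\delta\varepsilon^2 .
\]
On the left, the probability measure $d\mu_k=\|u_k\|_q^{-q}|u_k|^q\,d\xi$ satisfies $\int x_\alpha\,d\mu_k=0$. Since $|x_\alpha|\le1$, Taylor's formula gives
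\[
\frac{\|v\|_q^2}{\|u_k\|_q^2}=\Big(\int(1\pm\varepsilon x_\alpha)^q\,d\mu_k\Big)^{2/q}
=1+(q-1)\varepsilon^2\int x_\alpha^2\,d\mu_k+O(\varepsilon^3),
\]
uniformly in $k$. As $q-1=1+\theta$ and $\sum_\alpha x_\alpha^2=1$, we obtain
\[
\sum_v\|v\|_q^2\ge\|u_k\|_q^2\,\big(2Q+2(1+\theta)\varepsilon^2-C\varepsilon^3\big),
\]
where $C$ depends only on $n$. Insert both bounds in \eqref{eq:compare}, let $k\to\infty$ and divide by $m>0$. What remains is $\theta^2\delta\le C\varepsilon$, which is false for small $\varepsilon$. \qed

\section{Local stability for functions of arbitrary sign}\label{sec:local}

In this section $K=10^6$ and $\gamma=0.06$. We prove Lemma \ref{lem:local} in the following normalized form.

\begin{lemma}\label{lem:normal}
Let $r\in S^1(\Sp)$ satisfy $Pr=0$ and $\E[r]\le K^{-2}$. Then
\[
\E[1+r]-\|1+r\|_q^2\ge\frac\theta{16}\,\E[r].
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:local} from Lemma \ref{lem:normal}]
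This is the usual normalization, as in \cite{BE}. Let $u\ne0$. Since $\E[g_\eta]=1$,
\[
d(u)^2=\E[u]-\sup_{|\eta|<1}\E(u,g_\eta)^2 .
\]
As $|\eta|\to1$, the functions $g_\eta$ tend to $0$ in measure, and hence weakly in $S^1(\Sp)$. So the supremum is attained, and $u$ has a nearest point in $\M_*$. That point is not $0$, because $d(u)^2<\E[u]$. By (i) and homogeneity, we may assume that it is the function $1$.

Then $r=u-1$ satisfies $\E[r]=d(u)^2$ and is $\E$-orthogonal to the tangent space of $\M_*$ at $1$. Since $g_\eta=1+n\operatorname{Re}(\overline\eta\cdot\xi)+O(|\eta|^2)$, this space is spanned by $1,x_1,\dots,x_Q$. These are eigenfunctions of $\E$, so $Pr=0$. Finally, $\E[r]\le2\delta\,\E[u]=2\delta(1+\E[r])$ gives $\E[r]\le K^{-2}$, and Lemma \ref{lem:normal} applies.
\end{proof}

\subsection{A pointwise inequality}
For $r\in\R$ write
\[
r_1=\max\{-\gamma,\min\{r,\gamma\}\},\qquad r_2=r-r_1 .
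\]
The next lemma allows a large factor $K^\theta$ in front of $|r_2|^q$, and in return obtains a negative multiple of $\theta r_2^2$. The factor will be absorbed by the smallness of $\|r_2\|_q$. The negative term will make up for the fact that $Pr_1$ need not vanish.

\begin{lemma}\label{lem:point}
For $0<\theta\le2$, $q=2+\theta$ and all $r\in\R$,
\begin{equation}\label{eq:point}
\frac2q\big(|1+r|^q-1-qr\big)\le r^2-r_2^2+\frac{3\theta}2\,(r_1^2-r_2^2)+\frac2q\,K^\theta|r_2|^q .
\end{equation}
\end{lemma}

\begin{proof}
The right side is even in $r$. The left side vanishes to second order at $0$, and its second derivative $2(q-1)|1+r|^\theta$ does not decrease when $r$ is replaced by $|r|$. Hence we may assume $r\ge0$. Put
\[
\varphi(y)=\frac{y^\theta-1}\theta=\int_1^ys^{\theta-1}\,ds .
\]
The right side of \eqref{eq:point} minus the left side equals $\theta F(r)$, where
\[
F(r)=\frac32(r_1^2-r_2^2)+2\int_0^{r_2}s\,\varphi(Ks)\,ds-2\int_1^{1+r}y\,\varphi(y)\,dy .
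\]
We have $\varphi(y)\ge\log y$ for $y>0$, and $\varphi(y)\le(y^2-1)/2$ for $y\ge1$. Consequently
\[
2\int_0^{r_2}s\,\varphi(Ks)\,ds\ge-\frac1{2K^2},\qquad
2\int_1^{1+r}y\,\varphi(y)\,dy\le r^2\Big(1+\frac r2\Big)^2 .
\]
If $0\le r\le0.06$, then $r_2=0$ and $F(r)\ge(1.5-1.03^2)r^2\ge0$. If $0.06\le r\le0.07$, then
\[
F(r)\ge\frac32(0.06^2-0.01^2)-\frac1{2K^2}-(0.07\cdot1.035)^2>0.00525-10^{-12}-0.0052491>0 .
\]

It remains to check that $F$ increases for $r\ge0.07$. There $r_2\ge0.01$, so $r\le7r_2$, and $y=1+r=1.06+r_2$ is at most $107r_2$. From the integral formula for $\varphi$,
\[
\varphi(Kr_2)-\varphi(y)\ge y^\theta\log\frac K{107}\ge9y^\theta,\qquad
\varphi(y)\le y^\theta\log y\le7r_2\,y^\theta .
\]
Since $y^\theta\ge1$, it follows that
\[
\frac12F'(r)=r_2\big(\varphi(Kr_2)-\varphi(y)\big)-1.06\,\varphi(y)-\frac32r_2\ge(9-7.42-1.5)\,r_2\,y^\theta>0 .\qedhere
\]
\end{proof}

\subsection{Proof of Lemma \ref{lem:normal}}
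Split the function $r$ pointwise as $r_1+r_2$. By the chain rule, $r_1,r_2\in S^1(\Sp)$ and $\D[r]=\D[r_1]+\D[r_2]$. As $r$ has mean zero,
\begin{equation}\label{eq:energy}
\E[1+r]=1+\|r\|_2^2-\|r_2\|_2^2+\theta\D[r_1]+\E[r_2].
\end{equation}
For the low part, $Pr_1=-Pr_2$ and \eqref{eq:gap} give
\begin{equation}\label{eq:low}
\|r_1\|_2^2-\|r_2\|_2^2\le\|r_1\|_2^2-\|Pr_1\|_2^2\le\frac12\D[r_1].
\end{equation}
For the high part, \eqref{eq:sob} gives $\|r_2\|_q\le\|r\|_q\le1/K$, and then
\begin{equation}\label{eq:high}
K^\theta\|r_2\|_q^q\le\|r_2\|_q^2\le\E[r_2].
\end{equation}
Now use the concavity bound $X^{2/q}\le1+\frac2q(X-1)$ and $\int r\,d\xi=0$, followed by \eqref{eq:point}, \eqref{eq:low} and \eqref{eq:high}:
\begin{align*}
\|1+r\|_q^2&\le1+\frac2q\int\big(|1+r|^q-1-qr\big)\,d\xi\\
&\le1+\|r\|_2^2-\|r_2\|_2^2+\frac{3\theta}4\D[r_1]+\frac2q\E[r_2].
\end{align*}
Subtract this from \eqref{eq:energy}. Since $1-2/q=\theta/q\ge\theta/4$,
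\[
\E[1+r]-\|1+r\|_q^2\ge\frac\theta4\big(\D[r_1]+\E[r_2]\big).
\]
Finally, $\|r\|_2^2\le2\|r_1\|_2^2+2\|r_2\|_2^2\le\D[r_1]+4\|r_2\|_2^2$ by \eqref{eq:low}. Hence
\[
\E[r]\le(1+\theta)\D[r_1]+4\|r_2\|_2^2+\theta\D[r_2]\le4\big(\D[r_1]+\E[r_2]\big).
\]
The last two displays prove Lemma \ref{lem:normal}, and with it Theorems \ref{thm:sphere} and \ref{thm:main}. \qed

\begin{remark}
On the round sphere $\mathbb S^N$, $N\ge4$, take $\theta=4/(N-2)\le2$ and $\D[u]=\frac1N\|\nabla u\|_2^2$, and use the $N+1$ coordinate functions and the M\"obius group. Then \eqref{eq:sob}, \eqref{eq:gap}, \eqref{eq:FL}, {\rm(i)} and {\rm(ii)} hold in the same form, and the tangent space to the extremals at $1$ is again spanned by $1$ and the coordinates. The same proof therefore gives Theorem A for $N\ge4$ with $\beta=10^{-13}$.
\end{remark}

\end{document}
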